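\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\begin{document}

\title{\textbf{A short construction of the equivariant prequantization bundles on the space of connections}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ferreiro P\'erez proved that an integral characteristic class determines an equivariant prequantization bundle over the space of connections on any principal bundle. We give a short proof of this theorem. The lifted action is defined by evaluating one cochain on a chain that joins the graph of a classifying map to its translate, and its properties follow from Stokes' theorem. The proof needs no differential characters, mapping tori, equivariant holonomy or quotients by the symmetry group. It treats gauge transformations, automorphisms and diffeomorphisms together, and it produces the same bundle as the earlier constructions.
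\end{abstract}

\bigskip

\noindent\emph{Mathematics Subject Classification 2020:\/} Primary 53C05; Secondary 53D50, 58D27, 58J28.

\section{Introduction}

This paper concerns the passage from characteristic classes to equivariant line bundles on spaces of connections. Two classical constructions for $SU(2)$ lie behind it. The first takes place on a closed oriented surface, where the connections form a symplectic manifold and the curvature is a moment map for the gauge group \cite{AB}. Ramadas, Singer and Weitsman \cite{RSW} lifted the gauge action to a prequantization bundle. The second takes place on a $3$-manifold with boundary, where the exponential of the Chern-Simons action is an invariant section of the bundle attached to the boundary \cite{Freed1}.

Ferreiro P\'erez \cite{FP1} extended both constructions to all bundles and to higher dimensions (the notation is explained in Section \ref{notation}). Let $G$ be a Lie group with finitely many components, $P\rightarrow M$ a principal $G$-bundle and $\cA$ its space of connections. Let $\cG$ act on $P$ by gauge transformations. The tautological connection $\bA$ on $P\times\cA\rightarrow M\times\cA$ is $\cG$-invariant, so an invariant polynomial $p$ of degree $r$ has an equivariant characteristic form $p_{\cG}^{\bA}$. Its integral over a closed oriented submanifold $c$ of dimension $2r-2$ is an equivariant $2$-form $\varpi_{c}=\sigma_{c}+\mu_{c}$ on $\cA$. We give a new proof of the main result of \cite{FP1}.

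\begin{theorem}
\label{main}Let $\Upsilon\in H^{2r}(\mathbf{B}G,\bZ)$ be compatible with $p$, and let $A_{0}$ be a connection on $P$. Then $(p,\Upsilon,c,A_{0})$ determines an action of $\cG$ on $\cU_{c}=\cA\times U(1)$ by $U(1)$-bundle automorphisms covering the action on $\cA$, together with an invariant connection $\Xi_{c}$ whose equivariant curvature is $\varpi_{c}$.
\end{theorem}

The relation with the Chern-Simons action comes out of the same argument (see Remark \ref{sign} for the sign).

\begin{proposition}
\label{mainsection}If $c=\partial u$, then $S_{u}(A)=\exp(2\pi i\int_{u}Tp(A,A_{0}))$ is a $\cG$-invariant section of $\cU_{c}$.
\end{proposition}

We prove these results in the general form given in \cite[Section 6]{FP1}, where $\cA$ is replaced by a parameter manifold $N$. This form covers orientation preserving automorphisms when $c=M$ or $c=\partial M$, and diffeomorphisms acting on Riemannian metrics. The assumption made there that $N$ is connected and simply connected is not needed. We also recover the canonical isomorphism between the bundles given by two choices of $A_{0}$.

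We know of two earlier proofs, both starting from the differential characters of Cheeger and Simons \cite{CS}. The proof in \cite{FP1} integrates a character along the fibers of a homotopy quotient by a discrete group and reconstructs a lifted action from the result. It then establishes naturality in the discrete group, applies it to $\bZ$ and to a free group to get the group law, and differentiates a family of characters to get the moment map. (For free actions of gauge groups see also \cite{CF}.) A simpler proof was given in \cite{FP2}. It defines equivariant differential characters by four axioms modeled on equivariant holonomy, shows that each of them comes from an equivariant bundle, and verifies the axioms for the Chern-Simons invariants of mapping tori.

Let us describe the present proof. Take a finite dimensional $G$-bundle $E\rightarrow B$ with highly connected total space, a connection $\omega$ on it, and a bundle map $f\colon P|_{c}\rightarrow E$ with $f^{\ast}\omega=A_{0}$. Compatibility of $p$ and $\Upsilon$ means that $p(F_{\omega})$ differs from an integral cocycle representing $\Upsilon$ by a coboundary $\delta h$. We work on the single manifold $Y=(P|_{c}\times E)/G$. The group $\cG$ acts on it, the projection $q\colon Y\rightarrow B$ is invariant, and in the relevant degrees $Y$ has the homology of $c$. So the graph $z$ of $f$ is homologous to its translates, and we let $\phi\in\cG$ act on the fiber over $A$ by the phase
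\[
\alpha_{\phi}(A)=h(qw_{\phi})+\int_{w_{\phi}}Tp(A,\omega)\in\bR/\bZ,\qquad\text{where }\partial w_{\phi}=\phi^{-1}z-z.
\]
The group law holds because one can take $w_{\psi\phi}=w_{\phi}+\phi^{-1}w_{\psi}$. The invariance of the connection is Stokes' theorem on $w_{\phi}$. The moment map is found by taking for $w_{\phi}$ the chain swept out by $z$ along a path in $\cG$. Finally, the computation that describes a change of $A_{0}$ also shows that the auxiliary choices do not matter. The only inputs are transgression forms and the standard facts on universal bundles from which the characters of \cite{CS} are themselves built.

The separate ingredients are not new. The cochain $h$, and the use of $H^{2r-1}(\mathbf{B}G,\bR)=0$ to remove its ambiguity, come from \cite{CS}; see also \cite{DW,HS}. Freed \cite{Freed2} and Gomi \cite{Gomi} use classifying maps to construct Chern-Simons lines for surfaces and general compact groups, and Dupont and Johansen \cite{DJ} construct related line bundles for families of connections. The space $Y$ is the mixing construction of Cartan and Borel \cite{Borel}. Producing group cocycles from a cycle whose homology class is invariant is a familiar device; see for example Losik and Michor \cite{LM}. Our contribution is the observation that on $Y$ these ingredients give the lift directly.

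The proof occupies Sections \ref{cocycle}--\ref{change}. Section \ref{comparison}, which the proof does not use, shows that the lift agrees with that of \cite{FP1,FP2}.

\section{Notations and conventions\label{notation}}

The structure group $G$ is a finite dimensional Lie group with finitely many components. We fix an invariant polynomial $p$ of degree $r\geq1$ on its Lie algebra and a class $\Upsilon\in H^{2r}(\mathbf{B}G,\bZ)$ that is compatible with $p$, that is, whose real image is the Chern-Weil class of $p$. The symmetry group $\cG$ and the parameter manifold $N$ may be infinite dimensional (Fr\'echet, say). Actions of $\cG$ are smooth and on the left. For $X\in\mathrm{Lie}\,\cG$ we put $X_{N}(x)=\frac{d}{dt}|_{t=0}\,\phi_{t}x$, where $\phi_{t}$ is a curve in $\cG$ with $\phi_{0}=1$ and $\dot{\phi}_{0}=-X$. We write $I=[0,1]$ and omit pullbacks by projections.

Chains are smooth singular chains with integer coefficients, and $gw$ is the image of a chain $w$ under a map $g$. Forms are regarded as real cochains by integration, and boundaries are oriented by the outward normal. For a $k$-chain $w$ on a manifold $Y$ and $\eta\in\Omega^{k+j}(Y\times N)$, the form $\int_{w}\eta\in\Omega^{j}(N)$ takes the value $\int_{w\times\{x\}}\iota_{\xi_{j}}\cdots\iota_{\xi_{1}}\eta$ on $\xi_{1},\ldots,\xi_{j}\in T_{x}N$. It vanishes if $j>0$ and $\eta$ is pulled back from $Y$. Stokes' theorem reads
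\begin{equation}
d\int_{w}\eta=\int_{w}d\eta+(-1)^{j}\int_{\partial w}\eta. \label{stokes}
\end{equation}
If $\cG$ acts on $Y$ and $N$ and $\eta$ is invariant, then
\begin{equation}
\phi^{\ast}\int_{w}\eta=\int_{\phi^{-1}w}\eta\qquad\text{for }\phi\in\cG. \label{translate}
\end{equation}

Let $\theta=\zeta^{-1}d\zeta$ be the Maurer-Cartan form of $U(1)$. A form $\rho\in\Omega^{1}(N)$ gives a connection $\Xi=\theta-2\pi i\rho$ on $\cU=N\times U(1)$. A smooth map $\alpha\colon\cG\times N\rightarrow\bR/\bZ$ gives bundle automorphisms
\[
\Phi_{\phi}(x,\zeta)=(\phi x,\exp(2\pi i\alpha_{\phi}(x))\,\zeta).
\]
The equivariant curvature of an invariant connection is $X\mapsto\frac{i}{2\pi}(d\Xi-\Xi(X_{\cU}))$. By direct substitution, the conditions that $\Phi$ be an action, that it preserve $\Xi$, and that the equivariant curvature be $d\rho+\mu$ are, in this order,
\begin{align}
\alpha_{\psi\phi} & =\alpha_{\phi}+\phi^{\ast}\alpha_{\psi},\label{A}\\
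d\alpha_{\phi} & =\phi^{\ast}\rho-\rho,\label{B}\\
\left.\tfrac{d}{dt}\right\vert _{t=0}\alpha_{\phi_{t}} & =\rho(X_{N})+\mu(X). \label{C}
\end{align}

\section{Transgression forms and universal bundles}

\subsection{Transgression forms}

Let $A,A^{\prime}$ be connections on a principal $G$-bundle $Q\rightarrow Z$, and let $\tilde{A}=tA+(1-t)A^{\prime}$ be the resulting connection over $I\times Z$. The operator $J\eta=\int_{0}^{1}(\iota_{\partial_{t}}\eta)\,dt$ satisfies $dJ\eta+Jd\eta=\eta|_{t=1}-\eta|_{t=0}$. Hence the transgression form $Tp(A,A^{\prime})=Jp(F_{\tilde{A}})$ satisfies $dTp(A,A^{\prime})=p(F_{A})-p(F_{A^{\prime}})$. Integration over a triangle of connections gives in the same way a form $Tp(A,A^{\prime},A^{\prime\prime})$ with
\begin{equation}
Tp(A,A^{\prime\prime})=Tp(A,A^{\prime})+Tp(A^{\prime},A^{\prime\prime})+dTp(A,A^{\prime},A^{\prime\prime}). \label{triangle}
\end{equation}
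Both forms commute with pullback by bundle maps, and vanish when two of their arguments coincide (see \cite{Bott}).

If $\cG$ acts on $Q$ by automorphisms preserving $A$, the equivariant characteristic form is $p_{\cG}^{A}(X)=p(F_{A}-v_{A}(X))$, where $v_{A}(X)=A(X_{Q})$. Its component of degree $2r-2$ is $-\nu_{A}(X)$, where
\[
\nu_{A}(X)=r\,p(v_{A}(X),F_{A},\ldots,F_{A}).
\]
We need one component of the usual equivariant transgression formula \cite[Chapter 7]{BGV}.

\begin{lemma}
\label{contraction}If $A$ and $A^{\prime}$ are $\cG$-invariant, then $\iota_{X_{Z}}Tp(A,A^{\prime})$ differs from $\nu_{A}(X)-\nu_{A^{\prime}}(X)$ by an exact form.
\end{lemma}

\begin{proof}
For any invariant connection $A$, Cartan's formula gives $\iota_{X_{Z}}F_{A}=-d^{A}v_{A}(X)$, and so $\iota_{X_{Z}}p(F_{A})=-d\nu_{A}(X)$ by the Bianchi identity. We apply this to $\tilde{A}$. As $\iota_{X_{Z}}$ anticommutes with $J$, we get $\iota_{X_{Z}}Tp(A,A^{\prime})=Jd\nu_{\tilde{A}}(X)=\nu_{A}(X)-\nu_{A^{\prime}}(X)-dJ\nu_{\tilde{A}}(X)$.
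\end{proof}

\subsection{Universal bundles}

We call a principal $G$-bundle $E\rightarrow B$ of finite dimensional manifolds \emph{universal} if $E$ is $2r$-connected. An example is $V\times_{K}G\rightarrow V/K$, where $K$ is a maximal compact subgroup of $G$, embedded in $O(m)$, and $V$ is the Stiefel manifold of orthonormal $m$-frames in $\bR^{m+2r+1}$. We use three classical facts.

\begin{enumerate}
\item[(T1)] A principal $G$-bundle over a manifold of dimension at most $2r$ has a bundle map to any universal bundle, and the map can be prescribed over a closed submanifold \cite[\S 19]{Steenrod}.

\item[(T2)] The projection of a fiber bundle with $2r$-connected fiber induces isomorphisms on integral homology in degrees at most $2r$. This follows from the homotopy sequence and Whitehead's theorem.

\item[(T3)] The base of a universal bundle has $H^{2r-1}(B,\bR)\simeq H^{2r-1}(\mathbf{B}G,\bR)=0$, since $\mathbf{B}G\simeq\mathbf{B}K$ has no real cohomology in odd degrees (\cite{Borel}, \cite[Chapter 8]{Dupont}).
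\end{enumerate}

\section{Equivariant prequantization bundle\label{bundle}}

We assume that $\cG$ acts

a) on a principal $G$-bundle $P\rightarrow M$, by automorphisms;

b) on a manifold $N$, preserving a connection $\bA$ on $P\times N\rightarrow M\times N$, whose curvature is denoted by $\bF$;

c) on a closed oriented manifold $C$ of dimension $2r-2$, preserving the orientation.

Let $c\colon C\rightarrow M$ be an equivariant map and let $A_{0}$ be any connection on $P$, called the background connection. Then $\varpi_{c}=\int_{c}p_{\cG}^{\bA}=\sigma_{c}+\mu_{c}$, where $\sigma_{c}=\int_{c}p(\bF)$ and $\mu_{c}(X)=-\int_{c}\nu_{\bA}(X)$. As in \cite{FP1} we put
\[
\rho_{c}=\int_{c}Tp(\bA,A_{0}),\qquad\Xi_{c}=\theta-2\pi i\rho_{c}.
\]
By (\ref{stokes}) we have $d\rho_{c}=\sigma_{c}$. Our task is to find a canonical $\alpha$ satisfying (\ref{A})--(\ref{C}) for $\rho_{c}$ and $\mu_{c}$. Pulling back $P$, $\bA$ and $A_{0}$ by $c$, we may assume that $M=C$ and that $c$ is the identity.

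\subsection{The cocycle\label{cocycle}}

Choose a universal bundle $E\rightarrow B$, a bundle map $f\colon P\rightarrow E$ and a connection $\omega$ on $E$ with $f^{\ast}\omega=A_{0}$. To see that this is possible, start with a map given by (T1). Multiply $E$ and $B$ by $\bR^{n}$, and use an embedding of $C$ in $\bR^{n}$ as second component of the map. Then $P$ is the restriction of $E$ to a compact submanifold of $B$, and $A_{0}$ extends to $E$ by a partition of unity.

Since $p$ and $\Upsilon$ are compatible, we can also choose a real $(2r-1)$-cochain $h$ on $B$ such that
\begin{equation}
\delta h=p(F_{\omega})-\upsilon, \label{h}
\end{equation}
where $\upsilon$ is an integral cocycle representing the class $\Upsilon$ of $E$.

Let $Y=(P\times E)/G$, with its two projections
\[
C\overset{\pi}{\longleftarrow}Y\overset{q}{\longrightarrow}B.
\]
The group $\cG$ acts on $P\times E$ through the first factor, and hence on $Y$. The map $\pi$ is equivariant, and $q\circ\phi=q$ for all $\phi\in\cG$. Both $\bA$ and $\omega$ pull back to invariant connections on the $G$-bundle $P\times E\times N\rightarrow Y\times N$, so
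\[
\tau=Tp(\bA,\omega)\in\Omega^{2r-1}(Y\times N)
\]
is an invariant form. The graph of $f$ is a section $\hat{f}\colon C\rightarrow Y$ of $\pi$. Let $e$ be a fundamental cycle of $C$ and put $z=\hat{f}e$. As $f^{\ast}\omega=A_{0}$, we have $\int_{z}\tau=\rho_{c}$.

To each $(2r-1)$-chain $w$ on $Y$ we attach, additively, the smooth function
\[
\kappa(w)=h(qw)+\int_{w}\tau\ \colon\ N\rightarrow\bR/\bZ.
\]

\begin{lemma}
\label{kappa}We have

a) $\kappa(\partial b)=0$ for every $2r$-chain $b$,

b) $\kappa(\phi^{-1}w)=\phi^{\ast}\kappa(w)$ for every $\phi\in\cG$,

c) $d\kappa(w)=\int_{\partial w}\tau$.
\end{lemma}

\begin{proof}
The form $p(\bF)$ is pulled back from $C\times N$, and $C$ has no nonzero forms of degree $2r$ or $2r-1$. Hence $\int_{b}p(\bF)=0$ and $\int_{w}p(\bF)=0$. Recall that $d\tau=p(\bF)-p(F_{\omega})$.

a) By (\ref{h}), $h(q\partial b)+\int_{\partial b}\tau=\int_{b}p(F_{\omega})-\upsilon(qb)+\int_{b}d\tau=-\upsilon(qb)$, which is an integer.

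b) This follows from (\ref{translate}) and $q\circ\phi^{-1}=q$.

c) The $1$-form $\int_{w}p(F_{\omega})$ vanishes because $p(F_{\omega})$ is pulled back from $Y$. So $\int_{w}d\tau=0$, and we apply (\ref{stokes}).
\end{proof}

The fiber of $\pi$ is $E$, so (T2) gives $H_{2r-2}(Y)\simeq H_{2r-2}(C)$ and $H_{2r-1}(Y)=0$. Every $\phi\in\cG$ fixes the fundamental class of $C$, and therefore the class of $z$. We can thus define
\begin{equation}
\alpha_{\phi}=\kappa(w_{\phi}),\qquad\text{where }\partial w_{\phi}=\phi^{-1}z-z. \label{alpha}
\end{equation}
Two choices of $w_{\phi}$ differ by a cycle, hence by a boundary, and they give the same function by Lemma \ref{kappa} a).

\begin{proposition}
\label{action}We have $\alpha_{\psi\phi}=\alpha_{\phi}+\phi^{\ast}\alpha_{\psi}$ and $d\alpha_{\phi}=\phi^{\ast}\rho_{c}-\rho_{c}$.
\end{proposition}

\begin{proof}
The chain $w_{\phi}+\phi^{-1}w_{\psi}$ has boundary $(\psi\phi)^{-1}z-z$, so the first identity follows from Lemma \ref{kappa} b). By Lemma \ref{kappa} c) and (\ref{translate}), $d\alpha_{\phi}=\int_{\phi^{-1}z}\tau-\int_{z}\tau=\phi^{\ast}\rho_{c}-\rho_{c}$.
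\end{proof}

\subsection{The moment map}

\begin{proposition}
\label{moment}The map $\alpha\colon\cG\times N\rightarrow\bR/\bZ$ is smooth. If $\phi_{0}=1$ and $\dot{\phi}_{0}=-X$, then $\frac{d}{dt}|_{t=0}\,\alpha_{\phi_{t}}=\rho_{c}(X_{N})+\mu_{c}(X)$.
\end{proposition}

\begin{proof}
For $\phi$ in a convex chart around $1\in\cG$, let $(\phi_{s})_{s\in I}$ be the segment from $1$ to $\phi$, and define $\Gamma_{\phi}\colon I\times Y\rightarrow Y$ by $\Gamma_{\phi}(s,y)=\phi_{s}^{-1}y$. We can take $w_{\phi}=\Gamma_{\phi}(I\times z)$. Since $q\Gamma_{\phi}(s,y)=q(y)$, the chain $qw_{\phi}$ does not depend on $\phi$. Hence
\begin{equation}
\alpha_{\phi}=\mathrm{const}+\int_{I\times z}(\Gamma_{\phi}\times\mathrm{id}_{N})^{\ast}\tau. \label{local}
\end{equation}
So $\alpha$ is jointly smooth for $\phi$ in the chart, and then everywhere by the first identity of Proposition \ref{action}.

By linearity it suffices to compute the derivative along the segments $\phi_{t}$. Replacing $\phi$ by $\phi_{t}$ in (\ref{local}) amounts to replacing $I$ by $[0,t]$, and $\partial_{s}\Gamma_{\phi}=-X_{Y}$ at $s=0$. Using $X_{Y\times N}=X_{Y}+X_{N}$ and then Lemma \ref{contraction}, we obtain
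\begin{align*}
\left.\tfrac{d}{dt}\right\vert _{t=0}\alpha_{\phi_{t}} & =-\int_{z}\iota_{X_{Y}}\tau=\int_{z}\iota_{X_{N}}\tau-\int_{z}\iota_{X_{Y\times N}}\tau\\
& =\rho_{c}(X_{N})-\int_{z}\nu_{\bA}(X)+\int_{z}\nu_{\omega}(X).
\end{align*}
Here $-\int_{z}\nu_{\bA}(X)=\mu_{c}(X)$ because $\pi z=e$, and $\nu_{\omega}(X)=0$ because $\cG$ acts trivially on $E$.
\end{proof}

\subsection{Change of background connection\label{change}}

Conditions (\ref{A})--(\ref{C}) are now verified. It remains to see that $\alpha$ is canonical.

\begin{proposition}
\label{background}Let $\alpha^{\prime}$ be obtained from a background connection $A_{0}^{\prime}$ and any choices $E^{\prime},f^{\prime},\omega^{\prime},h^{\prime},e^{\prime}$ as above. Then
\[
\alpha_{\phi}^{\prime}=\alpha_{\phi}+\phi^{\ast}\beta_{c}-\beta_{c},\qquad\text{where }\beta_{c}=\int_{c}Tp(\bA,A_{0},A_{0}^{\prime}).
\]
In particular, $\alpha^{\prime}=\alpha$ if $A_{0}^{\prime}=A_{0}$.
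\end{proposition}

\begin{proof}
Replacing $e$ by $e+\partial b$ adds $\phi^{-1}\hat{f}b-\hat{f}b$ to $w_{\phi}$, and so adds $\phi^{\ast}\kappa(\hat{f}b)-\kappa(\hat{f}b)$ to $\alpha_{\phi}$. This is zero: $\int_{\hat{f}b}\tau=0$ because $\dim C<2r-1$, so $\kappa(\hat{f}b)$ is constant. Thus we may assume $e=e^{\prime}$.

The bundle $E\times E^{\prime}\rightarrow(E\times E^{\prime})/G$ is universal and receives the map $(f,f^{\prime})$. If we use it with the pullbacks of $\omega$ and $h$ we get the same $\alpha$, because a chain $w_{\phi}$ for it projects to a chain $w_{\phi}$ for $E$. The same holds for $\alpha^{\prime}$. Thus we may also assume $E=E^{\prime}$ and $f=f^{\prime}$, and use one chain $w_{\phi}$ for both cocycles.

Write $\upsilon-\upsilon^{\prime}=\delta k$ with $k$ an integral cochain. By (\ref{h}), $h^{\prime}-h+Tp(\omega,\omega^{\prime})-k$ is a real cocycle on $B$, and by (T3) it vanishes on cycles. The chain $qw_{\phi}$ is a cycle, since $q\phi^{-1}z=qz$. Therefore, modulo $\bZ$,
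\[
\alpha_{\phi}^{\prime}-\alpha_{\phi}=\int_{w_{\phi}}\bigl(Tp(\bA,\omega^{\prime})-Tp(\bA,\omega)-Tp(\omega,\omega^{\prime})\bigr)=\int_{\phi^{-1}z-z}Tp(\bA,\omega,\omega^{\prime})
\]
by (\ref{triangle}). The last integrand is invariant and its integral over $z$ is $\beta_{c}$, so (\ref{translate}) gives the result.
\end{proof}

Propositions \ref{action}, \ref{moment} and \ref{background} together prove the following

\begin{theorem}
\label{general}Under assumptions a), b) and c), formula (\ref{alpha}) defines a smooth action of $\cG$ on $\cU_{c}=N\times U(1)$ by $U(1)$-bundle automorphisms, which is determined by $(p,\Upsilon,c,A_{0})$. The connection $\Xi_{c}=\theta-2\pi i\rho_{c}$ is invariant, and its equivariant curvature is $\varpi_{c}$.
\end{theorem}

\begin{remark}
\upshape By (\ref{triangle}) and (\ref{stokes}) we have $\rho_{c}^{\prime}=\rho_{c}+d\beta_{c}$. Hence $(x,\zeta)\mapsto(x,\exp(2\pi i\beta_{c}(x))\zeta)$ is an equivariant isomorphism $(\cU_{c},\Xi_{c})\rightarrow(\cU_{c}^{\prime},\Xi_{c}^{\prime})$. Note also that the constant in (\ref{local}) vanishes, as one sees at $\phi=1$. So the action of the identity component of $\cG$ does not depend on $\Upsilon$.
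\end{remark}

\subsection{The Chern-Simons section}

We write $c=\partial u$ if $C$ is the boundary of a compact oriented manifold $U$, the action of $\cG$ extends to $U$ preserving the orientation, and $c$ extends to an equivariant map $u\colon U\rightarrow M$.

\begin{proposition}
\label{section}Let $c=\partial u$ and $s_{u}=\int_{u}Tp(\bA,A_{0})$. Then $\alpha_{\phi}=\phi^{\ast}s_{u}-s_{u}$, so that $S_{u}=\exp(2\pi is_{u})$ is an invariant section of $\cU_{c}$. Its covariant derivative is $2\pi i\sigma_{u}S_{u}$, where $\sigma_{u}=\int_{u}p(\bF)$.
\end{proposition}

\begin{proof}
We make the choices of Section \ref{cocycle} over $U$, and obtain $Y_{U}=(u^{\ast}P\times E)/G\supset Y$. Parts a) and b) of Lemma \ref{kappa} hold on $Y_{U}$ with the same proof, because $\dim U<2r$. Let $a$ be the image under $\hat{f}$ of a fundamental cycle of $(U,C)$, and take $z=\partial a$. Then $\phi^{-1}a-a-w_{\phi}$ is a cycle on $Y_{U}$, and its image in $H_{2r-1}(U,C)$ is $\phi^{-1}[U]-[U]=0$. The map $H_{2r-1}(Y_{U})\simeq H_{2r-1}(U)\rightarrow H_{2r-1}(U,C)$ is injective, so this cycle bounds. Hence $\alpha_{\phi}=\phi^{\ast}\kappa(a)-\kappa(a)$, and $\kappa(a)$ differs from $s_{u}$ by the constant $h(qa)$.

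Finally, (\ref{stokes}) gives $ds_{u}=\sigma_{u}+\rho_{c}$, and so $dS_{u}-2\pi i\rho_{c}S_{u}=2\pi i\sigma_{u}S_{u}$.
\end{proof}

\begin{remark}
\label{sign}\upshape In \cite{FP1} the boundary term of (\ref{stokes}) has the opposite sign, which corresponds to the opposite orientation of $\partial U$. Reversing the orientation of $U$ in Proposition \ref{section} gives the formulas stated there, with $-s_{u}$ and $-\sigma_{u}$ in place of $s_{u}$ and $\sigma_{u}$.
\end{remark}

\section{Application to connections and Riemannian metrics}

The tautological connection on $P\times\cA\rightarrow M\times\cA$ restricts to $A$ on $P\times\{A\}$ and vanishes in the directions of $\cA$. It is invariant under all automorphisms of $P$, which act on $\cA$ by $\phi A=(\phi^{-1})^{\ast}A$. So assumption b) holds for $N=\cA$.

\subsection{Action by gauge transformations}

If $\cG$ acts by gauge transformations, we let it act trivially on $C$ and $U$. All maps $c$ and $u$ are then equivariant. Theorem \ref{general} gives Theorem \ref{main}, and Proposition \ref{section} gives Proposition \ref{mainsection}.

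\subsection{The action of automorphisms and diffeomorphisms}

Let $M$ be compact and oriented, and let $\cG$ act on $P$ by automorphisms preserving the orientation of $M$. If $M$ is closed of dimension $2r-2$, Theorem \ref{general} applies with $C=M$. If $\dim M=2r-1$, it applies with $C=\partial M$, and Proposition \ref{section} applies with $U=M$.

In both cases we can also take for $P$ the frame bundle, for $\cG$ the group $\mathrm{Diff}^{+}M$, for $N$ the space of Riemannian metrics, and for $\bA$ the pullback of the tautological connection by the Levi-Civita map. Integral polynomials in the Pontryagin classes then give the equivariant bundles and sections of \cite[Section 8]{FP1}.

\section{Comparison with the earlier constructions\label{comparison}}

We return to the notation of Section \ref{cocycle}. Let $\phi\in\cG$, and let $\gamma\colon\bR\rightarrow N$ be a smooth curve with $\gamma(0)=x$ and $\gamma(t+1)=\phi\gamma(t)$. Such a curve exists if $N$ is connected. The mapping torus $P_{\phi}\rightarrow C_{\phi}$ is the quotient of $\bR\times P\rightarrow\bR\times C$ by $(t,y)\sim(t+1,\phi y)$, and $\gamma^{\ast}\bA$ descends to a connection $A^{\gamma}$ on it. Let $\mathrm{CS}(A^{\gamma})$ be the value of its Cheeger-Simons character on $C_{\phi}$. The lifts in \cite[Section 6.2]{FP1} and \cite{FP2} are defined by the right hand side of the following formula, so they agree with (\ref{alpha}).

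\begin{proposition}
We have $\alpha_{\phi}(x)=\int_{\gamma}\rho_{c}-\mathrm{CS}(A^{\gamma})$.
\end{proposition}

\begin{proof}
By (T1) there is a bundle map $g\colon P_{\phi}\rightarrow E$ equal to $f$ at $t=0$. Its graph $\hat{g}\colon I\times C\rightarrow Y$ is a homotopy of sections from $\hat{f}$ to $\phi\hat{f}\phi^{-1}$. Take a chain $b$ on $I\times C$ with $\partial b=\{1\}\times\phi e-\{0\}\times e$. It projects to a fundamental cycle of $C_{\phi}$, and $w=\hat{g}b$ has boundary $\phi z-z$. On cycles, $h$ modulo $\bZ$ is the Cheeger-Simons character of $\omega$. These characters are natural and change by $Tp$ under a change of connection \cite{CS}, so
\[
\mathrm{CS}(A^{\gamma})=h(qw)+\int_{C_{\phi}}Tp(A^{\gamma},g^{\ast}\omega).
\]
Pull $\tau$ back to $\{0\leq s\leq t\leq1\}\times C$ by $(s,t,y)\mapsto(\hat{g}(s,y),\gamma(t))$. The result is closed, because $p(\bF)$ and $p(F_{\omega})$ are pulled back through the $(2r-1)$-dimensional manifolds of pairs $(t,y)$ and $(s,y)$ respectively. Its integral over the face $s=t$ is therefore the sum of its integrals over $s=0$ and $t=1$, that is,
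\[
\int_{C_{\phi}}Tp(A^{\gamma},g^{\ast}\omega)=\int_{\gamma}\rho_{c}+\Bigl(\int_{w}\tau\Bigr)(\phi x).
\]
Hence $\mathrm{CS}(A^{\gamma})-\int_{\gamma}\rho_{c}=\kappa(w)(\phi x)=\alpha_{\phi^{-1}}(\phi x)=-\alpha_{\phi}(x)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} M. F. Atiyah, R. Bott, \emph{The Yang-Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A \textbf{308} (1983), 523--615.

\bibitem{BGV} N. Berline, E. Getzler, M. Vergne, \emph{Heat Kernels and Dirac Operators}, Springer, 1992.

\bibitem{Borel} A. Borel, \emph{Sur la cohomologie des espaces fibr\'es principaux et des espaces homog\`enes de groupes de Lie compacts}, Ann. of Math. \textbf{57} (1953), 115--207.

\bibitem{Bott} R. Bott, \emph{Lectures on characteristic classes and foliations}, in Lecture Notes in Math. 279, Springer, 1972, 1--94.

\bibitem{CF} M. Castrill\'on L\'opez, R. Ferreiro P\'erez, \emph{Differential characters and cohomology of the moduli of flat connections}, arXiv:1711.06995.

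\bibitem{CS} J. Cheeger, J. Simons, \emph{Differential characters and geometric invariants}, in Lecture Notes in Math. 1167, Springer, 1985, 50--80.

\bibitem{DW} R. Dijkgraaf, E. Witten, \emph{Topological gauge theories and group cohomology}, Comm. Math. Phys. \textbf{129} (1990), 393--429.

\bibitem{Dupont} J. L. Dupont, \emph{Curvature and Characteristic Classes}, Lecture Notes in Math. 640, Springer, 1978.

\bibitem{DJ} J. L. Dupont, F. L. Johansen, \emph{Remarks on determinant line bundles, Chern-Simons forms and invariants}, Math. Scand. \textbf{91} (2002), 5--26.

\bibitem{FP1} R. Ferreiro P\'erez, \emph{Equivariant prequantization bundles on the space of connections and characteristic classes}, arXiv:1703.05832.

\bibitem{FP2} R. Ferreiro P\'erez, \emph{Equivariant differential characters and Chern-Simons bundles}, Algebr. Geom. Topol. \textbf{21} (2021), 1911--1940, arXiv:1907.00292.

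\bibitem{Freed1} D. S. Freed, \emph{Classical Chern-Simons theory, Part 1}, Adv. Math. \textbf{113} (1995), 237--303.

\bibitem{Freed2} D. S. Freed, \emph{Classical Chern-Simons theory, Part 2}, Houston J. Math. \textbf{28} (2002), 293--310.

\bibitem{Gomi} K. Gomi, \emph{The formulation of the Chern-Simons action for general compact Lie groups using Deligne cohomology}, J. Math. Sci. Univ. Tokyo \textbf{8} (2001), 223--242.

\bibitem{HS} M. J. Hopkins, I. M. Singer, \emph{Quadratic functions in geometry, topology, and M-theory}, J. Differential Geom. \textbf{70} (2005), 329--452.

\bibitem{LM} M. Losik, P. W. Michor, \emph{Cohomology for a group of diffeomorphisms of a manifold preserving an exact form}, arXiv:math/0602489.

\bibitem{RSW} T. R. Ramadas, I. M. Singer, J. Weitsman, \emph{Some comments on Chern-Simons gauge theory}, Comm. Math. Phys. \textbf{126} (1989), 409--420.

\bibitem{Steenrod} N. Steenrod, \emph{The Topology of Fibre Bundles}, Princeton University Press, 1951.

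\end{thebibliography}

\end{document}
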